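\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\title{The shapes of the support of an $\alpha$-stable superprocess}
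\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a fixed time, the support of a symmetric $\alpha$-stable
Dawson--Watanabe superprocess on $\R^d$ is either empty or the whole
space. Hong and Mytnik showed that it is compact and nonempty at
exceptional times. We study which sets occur as supports. Suppose that
$\alpha\leq1$ or $d>2\alpha+1$, which covers every $\alpha\in(0,2)$ when
$d\geq5$. Then, almost surely, the supports taken between time zero and
extinction are exactly the nonempty closed sets without isolated points,
up to homeomorphisms of $\R^d$. Each of them occurs on a set of times of
Hausdorff dimension one in every interval before extinction. For
$d=1<\alpha$ the same holds with the closures of nonempty open sets.
Cantor sets occur whenever $\alpha\leq1$ or $d>2\alpha$, and nonempty
nowhere dense supports occur if and only if $\alpha\leq d$. For all $d$
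and $\alpha$, the closure of every open set containing the extinction
point is itself the support on a set of times of dimension one. The main
new estimate shows that, for $d>2\alpha$, the superprocess at a fixed time
can be cut into small pieces by random walls which its particles hit at a
vanishing rate.
\end{abstract}

\noindent\textbf{Keywords.} Stable superprocess; exceptional times;
instantaneous propagation; totally disconnected support; extinction;
Hausdorff dimension.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 60J68; secondary 60G17, 60G52, 28A80.

\section{Introduction}

Write $M_F(\R^d)$ for the set of finite Borel measures on $\R^d$ with the
weak topology, $\mu(f)$ for the integral of $f$ against $\mu$, and
$S(\mu)$ for the closed support of $\mu$. We denote Hausdorff dimension by
$\dim$, the Lebesgue measure of a set $E$ by $|E|$, and open Euclidean
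balls by $B(x,r)$.

Let $d\geq1$ and $0<\alpha<2$, and let $Y$ be the symmetric
$\alpha$-stable process on $\R^d$ with generator
$\Delta_\alpha=-(-\Delta)^{\alpha/2}$. Its law from $x$ is $\Pi_x$, and
$\Pi_\mu=\int\Pi_x\,\mu(\dd x)$. The stable superprocess
$X=(X_t,t\geq0)$ is the continuous $M_F(\R^d)$-valued process such that,
for every $f\in C_b^2(\R^d)$,
\begin{equation}\label{e1.1}
 M_t(f)=X_t(f)-X_0(f)-\int_0^tX_s(\Delta_\alpha f)\dd s
\end{equation}
is a continuous local martingale with
$\langle M(f)\rangle_t=\int_0^tX_s(f^2)\dd s$. We refer to
\cite{Per02,Li11} for the general theory. The law of $X$ is $\P_{X_0}$, and
we always take $X_0\neq0$. The extinction time
$\zeta=\inf\{t:X_t=0\}$ is almost surely finite.

Since $Y$ has jumps, mass spreads everywhere at once. Perkins \cite{Per90}
proved that, for each fixed $t>0$,
\begin{equation}\label{e1.2}
 S(X_t)=\R^d\qquad\text{almost surely on }\{t<\zeta\};
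\end{equation}
see also \cite{EP91,LZ08}. He conjectured that there are nevertheless
exceptional times at which the support is compact and nonempty. Tribe
\cite{Tri92} showed that there is a random point $F$, the extinction
point, with
\begin{equation}\label{e1.3}
 X_t/X_t(1)\longrightarrow\delta_F\quad\text{as }t\uparrow\zeta,
 \qquad\P_{X_0}\text{-a.s.}
\end{equation}
For $d=1$ and $\alpha<1/2$ he found times near $\zeta$ at which $S(X_t)$
lies in a given neighborhood of $F$. Hong and Mytnik proved that the times
of compact support have dimension one in every interval before extinction,
and that Tribe's times also have dimension one. They did so first for
$\alpha<2/3$ in \cite{HM25}, and then for every $\alpha\in(0,2)$ in
\cite{HM26}.

All these results place the support inside a ball or a cube. They do not
say what the support is when \eqref{e1.2} fails. For example, they leave
open whether it can have empty interior or be totally disconnected. Our
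first theorem gives the complete list of supports up to homeomorphism when
$d=1$, when $\alpha\leq1$, and when $d\geq5$.

For closed sets, write $K\cong K'$ if some homeomorphism of $\R^d$ maps $K$
onto $K'$, and put
\[
 H(K)=\{t>0:S(X_t)\cong K\}.
\]
A set is \emph{perfect} if it is closed and has no isolated points. It
need not be bounded.

\begin{theorem}\label{t1.1}
If $\alpha\leq1$ or $d>2\alpha+1$, let $\cK$ be the family of nonempty
perfect subsets of $\R^d$. If $d=1$ and $\alpha>1$, let $\cK$ be the family
of closures of nonempty open subsets of $\R$. In both cases the following
hold $\P_{X_0}$-almost surely.
\begin{enumerate}[(a)]
\item $S(X_t)\in\cK$ for every $0<t<\zeta$.
\item $\dim\bigl(H(K)\cap(s,t)\bigr)=1$ for every $K\in\cK$ and every
$0\leq s<t\leq\zeta$.
\end{enumerate}
\end{theorem}

The null set does not depend on $K$. For $d\geq5$, say, a single sample
path has supports which are arcs, spheres, Cantor sets and Menger curves,
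and all of these occur in every time interval before extinction.

Two particular kinds of support can be obtained in a larger range of
parameters. By a Cantor set we mean a nonempty, compact, perfect, totally
disconnected set.

\begin{theorem}\label{t1.2}
Almost surely, each of the following sets of times has dimension one in
$(s,t)$ for every $0\leq s<t\leq\zeta$:
\begin{enumerate}[(a)]
\item the times at which the support is a Cantor set, if $\alpha\leq1$ or
$d>2\alpha$;
\item the times at which the support is nonempty, compact and nowhere
dense, if $\alpha\leq d$.
\end{enumerate}
\end{theorem}

Part (a) covers every $\alpha\in(0,2)$ when $d\geq4$. The condition in (b)
is sharp, by Theorem \ref{t1.1}(a). Our third theorem holds for all
parameters, and it prescribes the support exactly.

\begin{theorem}\label{t1.3}
Let $d\geq1$ and $\alpha\in(0,2)$. The following hold $\P_{X_0}$-almost
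surely.
\begin{enumerate}[(a)]
\item For every open set $O$ containing $F$ and every $0\leq s<\zeta$,
\[
 \dim\{r\in(s,\zeta):S(X_r)=\overline O\}=1.
\]
\item For every $0\leq s<t\leq\zeta$ and $\theta<1$ there is $R<\infty$ such
that, for every open set $O\supseteq B(0,R)$,
\[
 \dim\{r\in(s,t):S(X_r)=\overline O\}\geq\theta.
\]
\end{enumerate}
\end{theorem}

Taking $O$ to be a ball recovers Theorems 1.1 and 1.2 of \cite{HM26}.

\begin{remark}\label{r1.4}
We do not obtain a classification when $\alpha>1$ and
$2\leq d\leq2\alpha+1$. In particular, we do not know whether Cantor sets
occur for $d=2$, $\alpha>1$, or for $d=3$, $\alpha\geq3/2$. There is a
similar gap for super-Brownian motion. Its support at a fixed time is
totally disconnected if $d\geq4$, and the cases $d=2,3$ are posed as an
open problem in \cite[Section III.6]{Per02}; see also \cite{Tri91}.
\end{remark}

We describe the proof and its relation to \cite{HM25,HM26}. For a closed set
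$G$ and an open set $D$, let
\[
 T_G=\inf\{t\geq0:Y_t\in G\},\qquad \tau_D=T_{D^c}.
\]
From those papers we take the decomposition $X=V+W$, in which $V$ consists
of the particles that have not left $D$. Given $V$, the mass $W(1)$ is a
Feller diffusion with immigration, and $X=V$ at its zeros. From
\cite{HM26} we also take the idea of controlling a second moment by the
left maximal function of the immigration.

In \cite{HM25,HM26} the decomposition is applied once, with $D$ a cube. Here
it is applied infinitely often, in nested time intervals, and $D$ changes
at each step. This requires a hypothesis which reproduces itself without
loss. Fix $\beta<1/2$. We show that if the current state loses mass from $D$
at a rate below $\beta$, then almost surely the process immediately reaches
a state whose support is exactly $\overline D$ and which again loses mass at
a rate below $\beta$. We may therefore enlarge $D$ at will. We may also
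remove from $D$ any set $G$ with $\Pi_\mu(T_G\leq h)=o(h)$, where $\mu$ is
the current state, and $G$ is allowed to depend on $h$. Only countably many
such moves are needed, so almost surely every sequence of moves can be
carried out. This is why the null set does not depend on $K$ or $O$.

To disconnect the support we need sets $G$ which separate space. For
$R,\delta>0$, an \emph{$(R,\delta)$-wall} is a finite union $G$ of closed
dyadic cubes such that every connected component of
$[-R,R]^d\setminus\Int G$ has diameter at most $\delta$. We call
$\mu\in M_F(\R^d)$ \emph{cuttable} if, for all $R,\delta>0$,
\begin{equation}\label{e1.4}
 \lim_{h\downarrow0}\frac1h
 \inf\bigl\{\Pi_\mu(T_G\leq h):G\text{ is an $(R,\delta)$-wall}\bigr\}=0.
\end{equation}
The following fixed-time result is the key estimate.

\begin{theorem}\label{t1.5}
If $\alpha\leq1$ or $d>2\alpha$, then $X_t$ is almost surely cuttable for
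each $t>0$.
\end{theorem}

For $\alpha\leq1$ this is easy, because hyperplanes are polar. For
$\alpha>1$ the projection of $X_t$ onto a line has a continuous density
\cite{KS88}, so flat walls are too costly and the wall must be adapted to
$X_t$. As in the proof of total disconnectedness for super-Brownian motion
\cite[Section III.6]{Per02}, we split $X_t$ into families with different
ancestors. That proof uses the disjointness of their supports, whereas here
every surviving family has support $\R^d$. We compare instead the
potentials
\[
 g_\pm(y)=\int|x-y|^{-d-\alpha}X_t^\pm(\dd x)
\]
of two families $X^\pm$. The wall is placed along a level set of the ratio
of smoothed versions of $g_-$ and $g_+$. Its cost is governed by
$\min(g_-,g_+)$. Each potential has tail of order at most
$u^{-(1-\alpha/d)}$, so the minimum is locally integrable when $d>2\alpha$.

Sections 2 and 3 prove the one-step estimate. Section 4 proves Theorem
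\ref{t1.5}. The iteration, and the proofs of Theorems
\ref{t1.1}--\ref{t1.3}, are in Section 5.

\section{Killed superprocesses}

\noindent\textit{Convention on constants.}
The letters $c$ and $C$ stand for positive finite constants which can
differ between occurrences. They may always depend on $d$ and $\alpha$.
\medskip

Let $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$ be the jump density of $Y$, and let
$P_t$ and $p_t$ be its semigroup and transition density. We use the
standard bounds
\begin{equation}\label{e2.1}
 p_t(z)\leq\frac{Ct}{(t^{1/\alpha}+|z|)^{d+\alpha}},
 \qquad
 \Pi_x(\tau_{B(x,\rho)}\leq t)\leq Ct\rho^{-\alpha},
\end{equation}
and the fact that points are polar for $Y$ when $\alpha\leq d$; see
\cite{Ber96} for background. A coordinate projection of $Y$ onto $\R^n$ is
the symmetric $\alpha$-stable process on $\R^n$. By \eqref{e1.1}, the
corresponding projection of $X$ is the stable superprocess on $\R^n$.

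Let $\cD$ be the family of nonempty bounded open sets whose complement is a
union of closed dyadic cubes of one size. This family is countable, and the
closure of each member is a finite union of closed cubes. If $D\in\cD$ and
$G$ is a finite union of closed dyadic cubes, then $D\setminus G$ is empty
or belongs to $\cD$. If $\emptyset\neq L\subseteq O$ with $L$ compact and
$O$ open, then some $D\in\cD$ satisfies $L\subseteq D$ and
$\overline D\subseteq O$. To obtain it, remove from $\R^d$ all dyadic cubes
of a sufficiently small size which miss $L$.

For $D\in\cD$, let $P_t^D$ be the semigroup of $Y$ killed at $\tau_D$, and
put
\[
 \kappa_D(x)=\int_{D^c}\nu(y-x)\dd y,\qquad x\in\R^d.
\]
Every point of $D^c$ belongs to a cube of a fixed size contained in $D^c$.
Hence $\kappa_D=\infty$ on $D^c$, and, since $D$ is bounded,
\begin{equation}\label{e2.2}
 \kappa_D(x)\geq c_D\dist(x,D^c)^{-\alpha},\qquad x\in D.
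\end{equation}

\begin{lemma}\label{l2.1}
Let $D\in\cD$.
\begin{enumerate}[(a)]
\item For $x\in D$, the set $Y([0,\tau_D))$ is $\Pi_x$-almost surely
relatively compact in $D$, and
$\Pi_x(\tau_D\in\dd t)=P_t^D\kappa_D(x)\dd t$.
\item For every $\mu\in M_F(\R^d)$,
$\ \limsup_{h\downarrow0}h^{-1}\Pi_\mu(\tau_D\leq h)\leq\mu(\kappa_D)$.
\end{enumerate}
\end{lemma}

This lemma is proved in Appendix \ref{a1}. Put
\[
 u_t(\lambda)=\frac{2\lambda}{2+\lambda t}.
\]
For $0<s<t$ and $\lambda,\gamma\geq0$, define
\begin{equation}\label{e2.3}
 w(r)=
 \begin{cases}
 u_{s-r}\bigl(\lambda+u_{t-s}(\gamma)\bigr),&0\leq r\leq s,\\
 u_{t-r}(\gamma),&s<r\leq t,\\
 0,&r>t.
 \end{cases}
\end{equation}
Let $a$ be a locally finite measure on $[0,\infty)$ with no atoms in
$(0,\infty)$. We say that a continuous nonnegative process $Z$ \emph{has
immigration $a$} if, for all $s,t,\lambda,\gamma$ as above,
\begin{equation}\label{e2.4}
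 \E\bigl[e^{-\lambda Z_s-\gamma Z_t}\bigr]
 =\exp\Bigl\{-\int w(r)\,a(\dd r)\Bigr\}.
\end{equation}
These are the two-time Laplace transforms of the Feller diffusion
$Z_t=\int_0^t\sqrt{Z_r}\dd B_r+a([0,t])$. When independent processes are
added, their immigration measures add.

The next proposition extends the decomposition of \cite{HM25,HM26} to all
$D\in\cD$ and all initial measures.

\begin{proposition}\label{p2.2}
Let $D\in\cD$ and $\mu\in M_F(\R^d)$. A process $X$ with law $\P_\mu$ can be
realized as a sum $X=V+W$ of continuous $M_F(\R^d)$-valued processes with
the following properties.
\begin{enumerate}[(a)]
\item Each $V_t$ is carried by $D$. Almost surely, for Lebesgue-a.e.\ $t$,
either $V_t=0$ or $S(V_t)=\overline D$.
\item Given $V$, the process $Z=W(1)$ has immigration
\[
 A(\dd r)=\mu(D^c)\,\delta_0(\dd r)+V_r(\kappa_D)\dd r.
\]
Moreover, $\E[Z_t]=\E[A([0,t])]=\Pi_\mu(\tau_D\leq t)$.
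\end{enumerate}
\end{proposition}

\begin{proof}
On the disjoint union $D\sqcup\R^d$, let $\widetilde Y$ follow $Y$ in the
first component before $\tau_D$, and in the second component from $\tau_D$
onwards. By Lemma \ref{l2.1}(a) this is a Hunt process. Its semigroup
$\widetilde P_t$ preserves bounded continuous functions, because $P_t$ and
$P_t^D$ are strong Feller. Let $\widetilde X$ be the continuous superprocess
with motion $\widetilde Y$ \cite[Theorem II.5.1]{Per02}, started from
$\mu|_D$ on the first component and $\mu|_{D^c}$ on the second. Let $V$ and
$W$ be its restrictions to the two components. Then $V+W$ solves
\eqref{e1.1}, so it has law $\P_\mu$. The expectations in (b) follow from the
first moment formula and Lemma \ref{l2.1}(a).

For the conditional law we use the formula for weighted occupation times
\cite[Chapter 5]{Li11}. If $\eta$ is a finite measure on $[0,T]$ and
$f\geq0$ is bounded and Borel, then
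\[
 \E\exp\Bigl\{-\int\widetilde X_q(f_q)\,\eta(\dd q)\Bigr\}
 =e^{-\widetilde X_0(v_0)},
\]
where $v$ is the bounded nonnegative solution of
\[
 v_r+\frac12\int_r^T\widetilde P_{q-r}(v_q^2)\dd q
 =\int_{[r,T]}\widetilde P_{q-r}f_q\,\eta(\dd q).
\]
Let $\Psi=\sum_iV_{t_i}(f_i)$ be a finite sum with bounded $f_i\geq0$. Take
$T$ larger than $t$ and all $t_i$, and apply the formula to
$\Psi+\lambda Z_s+\gamma Z_t$. The function \eqref{e2.3} satisfies
\[
 w(r)+\frac12\int_r^\infty w(q)^2\dd q
 =\lambda\1_{\{r\leq s\}}+\gamma\1_{\{r\leq t\}}.
\]
Hence $v_r=w(r)$ on the second component. For a path started in $D$, the
terms of the equation which arise after $\tau_D$ therefore add up to
$w(r+\tau_D)$. By Lemma \ref{l2.1}(a), on $D$ we have
\begin{equation}\label{e2.5}
 v_r+\frac12\int_r^TP^D_{q-r}(v_q^2)\dd q
 =\sum_{t_i\geq r}P^D_{t_i-r}f_i+\int_r^Tw(q)P^D_{q-r}\kappa_D\dd q.
\end{equation}
Now apply the formula to $\Psi+\int w(q)V_q(\kappa_D\wedge k)\dd q$ and let
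$k\to\infty$. These solutions vanish on the second component. On $D$ they
increase to a solution of \eqref{e2.5}, which is bounded because
$\int_0^\infty P_q^D\kappa_D\dd q\leq1$. Bounded solutions of \eqref{e2.5}
are unique by Gronwall's lemma. Consequently
\[
 \E\bigl[e^{-\Psi}e^{-\lambda Z_s-\gamma Z_t}\bigr]
 =\E\bigl[e^{-\Psi}e^{-\int w\dd A}\bigr].
\]
By the monotone class theorem, \eqref{e2.4} holds conditionally on $V$, with
$a=A$. It holds almost surely for all rational parameters, and then for all
parameters by continuity.

For (a) we use the argument which shows that a squared Bessel process spends
no time at zero \cite[Section XI.1]{RY99}. Let $f\in C_c^\infty(D)$ be
nonnegative and not identically zero. Then $N=V(f)$ is a continuous
nonnegative semimartingale with drift $V_t(\Delta_\alpha f)\dd t$, and
\[
 \dd\langle N\rangle_t=V_t(f^2)\dd t\leq\|f\|_\infty N_t\dd t.
\]
Its local time at zero vanishes, since
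\[
 \frac1\eps\int_0^t\1_{\{N_s<\eps\}}\dd\langle N\rangle_s
 \leq\|f\|_\infty\int_0^t\1_{\{0<N_s<\eps\}}\dd s\longrightarrow0.
\]
Tanaka's formula for $N=N^+$ then gives
$\int_0^t\1_{\{N_s=0\}}V_s(\Delta_\alpha f)\dd s=0$. If $N_s=0$, then $V_s$ is
carried by $\{f=0\}$. On that set
$\Delta_\alpha f(x)=\int f(y)\nu(y-x)\dd y>0$. Thus, for a.e.\ $s$, the
equality $V_s(f)=0$ implies $V_s=0$. Apply this to countably many $f$, at
least one supported in each ball contained in $D$.
\end{proof}

\section{Zeros of the immigration process}

For a measure $a$ as in \eqref{e2.4} and $t>0$, put
\[
 M_a(t)=\sup_{0\leq r<t}\frac{a([r,t])}{t-r}.
\]
The next two lemmas adapt \cite[Sections 3.1--3.3]{HM26}, and the underlying
second moment method is classical in random covering \cite{Kah85}. We need
versions which allow an atom at zero, an arbitrary target set, and every
slope below $1/2$.

\subsection{Second moment estimate}

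\begin{lemma}\label{l3.1}
Let $Z$ have immigration $a$, and let $0<\delta<1/2$. Let $E\subseteq(0,h]$ be
a compact set on which $M_a\leq\delta$. Then
\[
 \P(Z_t=0\text{ for some }t\in E)\geq c_\delta\,(|E|/h)^2,
\]
where $c_\delta>0$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Let $t\in E$. A nonincreasing function $\psi\geq0$ on $[0,t]$ is a mixture of
indicators of intervals starting at $0$. Hence
\begin{equation}\label{e3.1}
 \int_{[0,t]}\psi(t-r)\,a(\dd r)\leq\delta\int_0^t\psi(r)\dd r.
\end{equation}
Put $q_\lambda(t)=\E[e^{-\lambda Z_t}]$. By \eqref{e2.4} and \eqref{e3.1},
\begin{equation}\label{e3.2}
 q_\lambda(t)\geq(1+\lambda h/2)^{-2\delta}.
\end{equation}
Let $0<s<t$. We have $u_{s-r}(\lambda+u_{t-s}(\lambda))\geq u_{s-r}(\lambda)$
and $u_{t-r}(\lambda)\leq2/(t-r)$. Therefore \eqref{e2.4}, followed by
\eqref{e3.1} with $\psi(r)=2/\max(r,t-s)$, gives
\[
 \frac{\E[e^{-\lambda Z_s-\lambda Z_t}]}{q_\lambda(s)q_\lambda(t)}
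 \leq\exp\Bigl\{\int_{[0,s]}\frac{2\,a(\dd r)}{t-r}\Bigr\}
 \leq\Bigl(\frac{eh}{t-s}\Bigr)^{2\delta}.
\]
So the variable $N_\lambda=\int_Ee^{-\lambda Z_t}q_\lambda(t)^{-1}\dd t$ has
mean $|E|$. Since $2\delta<1$, its second moment is at most $h^2/c_\delta$,
uniformly in $\lambda$.

Let $\Lambda$ be the event that $Z$ has a zero in $E$. Outside $\Lambda$, the
continuous path $Z$ is bounded away from zero on $E$, so $N_\lambda\to0$ as
$\lambda\to\infty$ by \eqref{e3.2}. Uniform integrability and the
Cauchy--Schwarz inequality yield
\[
 |E|=\lim_{\lambda\to\infty}\E[N_\lambda;\Lambda]
 \leq h\bigl(\P(\Lambda)/c_\delta\bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Maximal estimate}

\begin{lemma}\label{l3.2}
For $\lambda,h>0$,
\[
 |\{t\in(0,h]:M_a(t)\leq\lambda\}|\geq h-a([0,h])/\lambda.
\]
\end{lemma}

\begin{proof}
Put $f(t)=\lambda t-a([0,t])$ and $f^*(t)=\max(0,\max_{[0,t]}f)$. If $t>0$ and
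$f(t)=f^*(t)$, then $M_a(t)\leq\lambda$. The function $f^*$ vanishes at $0$,
is $\lambda$-Lipschitz, and is locally constant where $f<f^*$. Hence
$\lambda\,|\{t\leq h:f(t)=f^*(t)\}|\geq f^*(h)\geq f(h)$.
\end{proof}

\subsection{One-step estimate}

Fix $\theta\in(0,1)$ and put $\beta=(1-\theta)/2$. Let $\xi$ be independent of
$X$ and solve
\[
 \xi_t=\int_0^t\sqrt{\xi_s}\dd B_s+\frac{\theta t}2.
\]
Write $\Q$ for the law of $\xi$, and $\widehat\P_\mu=\P_\mu\otimes\Q$. We shall
look for exceptional times among the zeros of $\xi$. This gives lower bounds
on dimension by Taylor's codimension method \cite{Tay66}, in the following
form.

\begin{lemma}\label{l3.3}
Let $J\subseteq(0,\infty)$ be a deterministic set. If $\xi$ has a zero in $J$
on an event of positive probability, then $\dim J\geq\theta$.
\end{lemma}

\begin{proof}
After time $t$, the process $\xi$ dominates a Feller diffusion without
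immigration started from $\xi_t$. The latter dies within time $\ell$ with
probability $e^{-2\xi_t/\ell}$. Hence
\[
 \Q(\xi\text{ has a zero in }[t,t+\ell])
 \leq\E[e^{-2\xi_t/\ell}]=(1+t/\ell)^{-\theta}\leq(\ell/t)^\theta.
\]
If $\dim J<\theta$, summing over covers shows that, for every $k$, almost
surely $\xi$ has no zero in $J\cap[1/k,\infty)$.
\end{proof}

Let $\cC\subseteq M_F(\R^d)$ be a Borel set such that
\begin{equation}\label{e3.3}
 \mu'\leq\mu\in\cC\ \Longrightarrow\ \mu'\in\cC,
 \qquad
 \P_\mu(X_t\in\cC)=1\quad\text{for all }\mu\text{ and }t>0.
\end{equation}
It will be chosen in Section 5. For $D\in\cD$ and $\cA\subseteq\cD$, define
Borel subsets of the state space of $(X,\xi)$ by
\begin{equation}\label{e3.4}
 \Gamma_D=\bigl\{(\mu,0):\mu\in\cC,\ S(\mu)=\overline D,\
 \mu(\kappa_D)<\beta\bigr\},
 \qquad
 \Gamma_\cA=\bigcup_{D\in\cA}\Gamma_D.
\end{equation}
The event that a continuous path visits a Borel set during an interval is
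analytic, hence universally measurable. All probability measures are taken
to be complete.

\begin{proposition}\label{p3.4}
Let $0<\lambda<\lambda'<\beta$. There is $c=c(\theta,\lambda')>0$ with the
following property. If $\mu\neq0$, $D\in\cD$, $h>0$ and
$\Pi_\mu(\tau_D\leq h)\leq\lambda h$, then
\[
 \widehat\P_\mu\bigl((X,\xi)\text{ visits }\Gamma_D\text{ during }(0,h)\bigr)
 \geq c\Bigl(1-\frac\lambda{\lambda'}-\frac{5h}{\mu(1)}\Bigr)_+^2.
\]
\end{proposition}

\begin{proof}
Use the decomposition of Proposition \ref{p2.2}, with $\xi$ independent of
$(V,W)$. Put $m=\mu(1)$ and
\[
 E=\bigl\{t\in(0,h):M_A(t)\leq\lambda',\ V_t(\kappa_D)\leq\lambda',\
 S(V_t)=\overline D,\ V_t\in\cC\bigr\}.
\]
This Borel set is determined by $V$. For a.e.\ $t$, the first condition
implies the second, by Lebesgue's differentiation theorem. The third holds
for a.e.\ $t$ with $V_t\neq0$. The fourth holds for a.e.\ $t$ by
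\eqref{e3.3} and Fubini's theorem, since $V_t\leq X_t$. Thus $E$ almost surely
differs by a null set from $\{t\in(0,h):M_A(t)\leq\lambda',\ V_t\neq0\}$.

The variable $X_t(1)$ has mean $m$ and variance $mt$. So, for $t\leq h$,
\[
 \P(V_t=0)\leq\P(X_t(1)\leq m/2)+\P(Z_t\geq m/2)
 \leq\frac{4h}m+\frac{2\lambda h}m\leq\frac{5h}m.
\]
Together with Lemma \ref{l3.2} and $\E[A([0,h])]\leq\lambda h$, this gives
\begin{equation}\label{e3.5}
 \E\bigl[|E|\bigr]\geq h\Bigl(1-\frac\lambda{\lambda'}-\frac{5h}m\Bigr).
\end{equation}

Given $V$, the process $Z+\xi$ has immigration $A(\dd r)+(\theta/2)\dd r$. On
$E$ the maximal function of this measure is at most
$\delta=\lambda'+\theta/2<1/2$. Apply Lemma \ref{l3.1} to compact subsets of
$E$. With conditional probability at least $c_\delta(|E|/h)^2$, there is
$t\in E$ with $Z_t=\xi_t=0$. At such a time $X_t=V_t$, so
$(X_t,\xi_t)\in\Gamma_D$. Jensen's inequality and \eqref{e3.5} complete the
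proof.
\end{proof}

The bound degenerates as $\lambda$ approaches $\beta$, but it does not
degenerate as $h\downarrow0$. This is enough for a zero-one law.

\begin{corollary}\label{c3.5}
Suppose that $\mu\neq0$ and $\cA\subseteq\cD$ satisfy
\begin{equation}\label{e3.6}
 \liminf_{h\downarrow0}\ \frac1h\inf_{D\in\cA}\Pi_\mu(\tau_D\leq h)<\beta.
\end{equation}
Then, $\widehat\P_\mu$-almost surely, $(X,\xi)$ visits $\Gamma_\cA$ during
$(0,\eps)$ for every $\eps>0$.
\end{corollary}

\begin{proof}
Choose $\lambda<\lambda'$ strictly between the two sides of \eqref{e3.6}. By
Proposition \ref{p3.4}, the probability of a visit during $(0,h)$ is bounded
below along a sequence $h\downarrow0$. So the hitting time of $\Gamma_\cA$ is
zero with positive probability. The pair $(X,\xi)$ is a continuous strong
Markov process, and Blumenthal's law shows that this probability is one.
\end{proof}

\section{Cutting estimate}

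For a finite measure $\mu$ on $\R^n$, put
\[
 g_\mu(y)=\int|x-y|^{-n-\alpha}\,\mu(\dd x)\in[0,\infty].
\]

\subsection{Potential estimates}

\begin{lemma}\label{l4.1}
Let $1<\alpha<2$ and $s>0$, and let $X$ be the stable superprocess on $\R^n$.
\begin{enumerate}[(a)]
\item If $n\geq2$, $y\in\R^n$ and $u\geq(2/s)^{n/\alpha}$, then
\[
 \P_\mu\bigl(g_{X_s}(y)>u\bigr)\leq C\mu(1)s^{-n/\alpha}u^{-(1-\alpha/n)}.
\]
\item If $n=1$ and $\mu((-\rho,\rho))=0$, then
\[
 \P_\mu\bigl(g_{X_s}(0)=\infty\bigr)\leq C\mu(1)\rho^{-2}s^{2/\alpha-1}.
\]
\end{enumerate}
\end{lemma}

Part (b) is closely related to the very singular solution of Chen, V\'eron
and Wang \cite{CVW16}, which Hughes \cite{Hug20} interpreted in terms of zeros
of the density. As in \cite{CVW16}, we use a self-similar supersolution.

\begin{proof}
For Borel $f\geq0$, define $v_t[f]$ by
$\E_\mu[e^{-X_t(f)}]=e^{-\mu(v_t[f])}$. The maps $v_t$ form a monotone
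semigroup, commute with increasing limits, and satisfy $v_t[f]\leq P_tf$.
Call a nonnegative function $U$ a supersolution if it is of class
$C_b^{1,2}$ on compact subintervals of $t>0$ and
\[
 \partial_tU\geq\Delta_\alpha U-U^2/2.
\]
In that case $r\mapsto\exp\{-X_r(U_{\eps+t-r})\}$ is a submartingale on
$[0,t]$, by It\^o's formula. Hence $v_t[U_\eps]\leq U_{\eps+t}$ for $\eps>0$.

We also use the following elementary bound. If $\psi\in C^2(\R^n)$ satisfies
$|\psi|\leq C(1+|x|)^{-p}$ and $|D^2\psi|\leq C(1+|x|)^{-p-2}$ for some $p>n$,
then
\begin{equation}\label{e4.1}
 |\Delta_\alpha\psi(x)|\leq C(1+|x|)^{-n-\alpha}.
\end{equation}
For large $|x|$ this follows from Taylor's formula on $B(x,|x|/2)$ and the
integrability of $\psi$ outside that ball; see \cite[Lemma 2.1]{BV14}.

Put $q=n+\alpha>2$, $f(x)=|x|^{-q}$ and $f_t(x)=(t/2+|x|^q)^{-1}$. Then
$\partial_tf_t=-f_t^2/2$. By \eqref{e4.1} and scaling,
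$\Delta_\alpha f_t\leq C_1t^{-\alpha/q}f_t$. Since $\alpha<q$, the function
\[
 U_t=\exp\Bigl\{C_1\int_0^tr^{-\alpha/q}\dd r\Bigr\}f_t
\]
is finite. It is a supersolution, because the exponential factor is at least
one. Thus $v_1[f_\eps]\leq U_{1+\eps}$, and letting $\eps\downarrow0$ gives
$v_1[f]\leq C(1+|x|)^{-q}$. The scaling
$(t,x,v)\mapsto(\ell^\alpha t,\ell x,\ell^{-\alpha}v)$ preserves the equation
$\partial_tv=\Delta_\alpha v-v^2/2$ and carries $f$ to $\ell^nf$. Therefore
\begin{equation}\label{e4.2}
 v_{\ell^\alpha}[\ell^nf](x)\leq C\ell^{-\alpha}(1+|x|/\ell)^{-n-\alpha},
 \qquad\ell>0.
\end{equation}

(a) We may take $y=0$. Put $\ell=u^{-1/n}$, so that $\ell^\alpha\leq s/2$. The
right side of \eqref{e4.2} has integral $C\ell^{n-\alpha}$. Hence
\[
 v_s[\ell^nf]\leq P_{s-\ell^\alpha}v_{\ell^\alpha}[\ell^nf]
 \leq Cs^{-n/\alpha}\ell^{n-\alpha}.
\]
The claim follows from
$(1-e^{-1})\P_\mu(X_s(f)>u)\leq\E_\mu[1-e^{-X_s(\ell^nf)}]\leq\mu(v_s[\ell^nf])$.

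(b) Let $\psi(z)=(1+z^2)^{-1}$ and $\Phi_t(x)=Lt^{-1}\psi(t^{-1/\alpha}x)$. At
$z=t^{-1/\alpha}x$,
\[
 \partial_t\Phi-\Delta_\alpha\Phi+\frac{\Phi^2}2
 =\frac L{t^2}\Bigl(-\psi-\frac{z\psi'}\alpha-\Delta_\alpha\psi
 +\frac L2\psi^2\Bigr).
\]
As $|z|\to\infty$ we have $-\psi-z\psi'/\alpha\sim(2/\alpha-1)z^{-2}$. Also
$\Delta_\alpha\psi=o(z^{-2})$, by \eqref{e4.1} and $\alpha>1$. So the bracket
is positive outside a compact set which does not depend on $L$, and it is
positive everywhere once $L$ is large. Increasing $L$ if necessary,
\eqref{e4.2} gives $v_{\ell^\alpha}[\ell f]\leq\Phi_{\ell^\alpha}$ for all
$\ell>0$. Hence $v_s[\ell f]\leq\Phi_s$ whenever $\ell^\alpha\leq s$. Letting
$\ell\downarrow0$, we obtain
\[
 \P_\mu(X_s(f)<\infty)\geq e^{-\mu(\Phi_s)}.
\]
Finally, $\Phi_s(x)\leq Ls^{2/\alpha-1}x^{-2}$.
\end{proof}

\subsection{Construction of walls}

Fix $R>0$ and $c_-<c_+$. We say that a finite union $G$ of closed dyadic cubes
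\emph{separates} if no connected subset of $[-R,R]^d\setminus\Int G$ meets
both $\{x_1<c_-\}$ and $\{x_1>c_+\}$.

\begin{proposition}\label{p4.2}
Let $\mu=\mu_-+\mu_+$ be a sum of finite measures on $\R^d$. Suppose that
\begin{equation}\label{e4.3}
 \int\frac{\mu_-(\dd x)}{|x_1-c_+|^{1+\alpha}}
 +\int\frac{\mu_+(\dd x)}{|x_1-c_-|^{1+\alpha}}<\infty
\end{equation}
and that $\min(g_{\mu_-},g_{\mu_+})$ is locally integrable. Then
\begin{equation}\label{e4.4}
 \inf\{\Pi_\mu(T_G\leq h):G\text{ separates}\}=o(h)
 \qquad\text{as }h\downarrow0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\mu\neq0$. Put $r=h^{1/\alpha}$, $g_\pm=g_{\mu_\pm}$, and
\[
 g^r_\pm(y)=\int(r+|x-y|)^{-d-\alpha}\,\mu_\pm(\dd x),
 \qquad g^r=g^r_-+g^r_+.
\]
These functions are continuous, and
\begin{equation}\label{e4.5}
 g_\pm^r(z)\leq3^{d+\alpha}g_\pm^r(y)\qquad\text{if }|y-z|\leq2r.
\end{equation}
Moreover, if $|z_r-y|\leq2r$, then
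\begin{equation}\label{e4.6}
 g^r_\pm(z_r)\longrightarrow g_\pm(y)\in[0,\infty]
 \qquad\text{as }r\downarrow0.
\end{equation}
This follows from Fatou's lemma when the limit is infinite. Otherwise it
follows from dominated convergence, since $r+|x-z_r|\geq|x-y|/3$.

The sets $\{0<g_-=\lambda g_+<\infty\}$, $\lambda\in(1,2)$, are disjoint. We
fix $\lambda$ for which this set is Lebesgue null. The potentials $g_\pm$ are
never both zero, and they are both infinite only on a null set. Thus
\begin{equation}\label{e4.7}
 g_-(y)\neq\lambda g_+(y)\qquad\text{for a.e. }y.
\end{equation}

The open set
\[
 O_r=\{y_1<c_-\}\cup\{y_1<c_+,\ g_-^r(y)>\lambda g_+^r(y)\}
\]
contains $\{y_1<c_-\}$ and misses $\{y_1\geq c_+\}$. Let
$\Sigma_r=\partial O_r\cap[-R,R]^d$. Choose a finite union $G$ of closed
dyadic cubes which contains $\Sigma_r$ in its interior and lies within
distance $r$ of $\Sigma_r$. Then $G$ separates. For $t\leq h$ we have
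$\Pi_0(|Y_t|<r)\geq\Pi_0(|Y_1|<1)>0$. The strong Markov property at $T_G$ and
\eqref{e2.1} therefore give
\begin{equation}\label{e4.8}
 \Pi_\mu(T_G\leq h)\leq C\,\Pi_\mu\bigl(\dist(Y_h,G)<r\bigr)
 \leq Ch\int_{\{\dist(y,\Sigma_r)\leq2r\}}g^r(y)\dd y.
\end{equation}
It remains to show that the last integral tends to zero. Every
$z\in\Sigma_r$ is of at least one of the following types:
\begin{enumerate}[(i)]
\item $z_1=c_-$ and $g_-^r(z)\leq\lambda g_+^r(z)$;
\item $z_1=c_+$ and $g_-^r(z)\geq\lambda g_+^r(z)$;
\item $g_-^r(z)=\lambda g_+^r(z)$.
\end{enumerate}

If $y$ is within $2r$ of a point of type (i), then $|y_1-c_-|\leq2r$, and
$g^r(y)\leq Cg_+^r(y)$ by \eqref{e4.5}. Integrating first over
$y_2,\dots,y_d$, we see that such $y$ contribute at most
\[
 C\int_{\{|y_1-c_-|\leq2r\}}g_+^r(y)\dd y
 \leq Cr\int\frac{\mu_+(\dd x)}{|x_1-c_-|^{1+\alpha}}.
\]
This tends to zero by \eqref{e4.3}. Type (ii) is treated in the same way, with
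$\mu_-$ and $c_+$.

If $y$ is within $2r$ of a point of type (iii), then \eqref{e4.5} gives
\[
 g^r(y)\leq C\min\bigl(g^r_-(y),g^r_+(y)\bigr)
 \leq C\min\bigl(g_-(y),g_+(y)\bigr).
\]
The right side is integrable on bounded sets. By \eqref{e4.6} and
\eqref{e4.7}, almost every $y$ has no point of type (iii) within distance
$2r$ once $r$ is small. So this contribution tends to zero by dominated
convergence.
\end{proof}

\subsection{Proof of Theorem \ref{t1.5}}

The infima in \eqref{e1.4} and \eqref{e4.4} are over countable families and are
monotone in $h$. Both conditions therefore define Borel sets of measures. It
suffices to consider countably many $R$ and $\delta$.

\begin{proof}[Proof of Theorem \ref{t1.5}]
Let $\Sigma$ be a compact polar set with $\mu(\Sigma)=0$, and let $G_k$ be
compact neighborhoods decreasing to $\Sigma$. By quasi-left-continuity of $Y$,
\begin{equation}\label{e4.9}
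 \lim_{k\to\infty}\Pi_\mu(T_{G_k}\leq h)=\Pi_\mu(T_\Sigma\leq h)=0,
 \qquad h>0.
\end{equation}
If $\alpha\leq1$, points are polar for each coordinate of $Y$. Take $\Sigma$ to
be the part in $[-R,R]^d$ of a fine grid of coordinate hyperplanes, each of
$\mu$-measure zero. Then \eqref{e4.9} shows that the infimum in \eqref{e1.4} is
zero. So every finite measure is cuttable in this case.

Now let $\alpha>1$ and $d>2\alpha$. Fix $t>0$, $R>0$ and $c_-<c_+$, and let
$c_0$ be the midpoint of $[c_-,c_+]$. Let $0<s<t$ and condition on $X_{t-s}$.
Then $X_t$ has the law of $\mu_-+\mu_+$, where $\mu_-$ and $\mu_+$ are the
values at time $s$ of independent superprocesses. These start from the
restrictions of $X_{t-s}$ to $\{x_1\leq c_0\}$ and $\{x_1>c_0\}$ respectively.
Under the conditional law,
\[
 \E\bigl[\min(g_{\mu_-}(y),g_{\mu_+}(y))\bigr]
 =\int_0^\infty\P(g_{\mu_-}(y)>u)\,\P(g_{\mu_+}(y)>u)\dd u.
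\]
Since $2(1-\alpha/d)>1$, Lemma \ref{l4.1}(a) bounds this uniformly in $y$. The
minimum is therefore almost surely locally integrable.

Next apply Lemma \ref{l4.1}(b) to the projections of the two superprocesses
onto the first axis, and average over $X_{t-s}$. Condition \eqref{e4.3} fails
with probability at most
\[
 CX_0(1)(c_+-c_-)^{-2}s^{2/\alpha-1}.
\]
By Proposition \ref{p4.2}, this also bounds the probability that $X_t$ fails
\eqref{e4.4}. That probability does not depend on $s$, so it is zero.

Apply this in each coordinate direction to the finitely many intervals
$[c_-,c_+]=[k\rho,(k+1)\rho]$, $k\in\mathbb Z$, which meet $[-R,R]$. Let $G$ be
the union of the separating sets. A connected subset of
$[-R,R]^d\setminus\Int G$ has extent at most $2\rho$ in each coordinate. With
$\rho=\delta/(2\sqrt d)$, the set $G$ is an $(R,\delta)$-wall, and \eqref{e1.4}
follows by a union bound.
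\end{proof}

\section{Construction of the supports}

\subsection{Moves}

Call an integer $n\geq1$ \emph{good} if $\alpha\leq1$ or $n>2\alpha$. For
$d\geq2$, let $\pi:\R^d\to\R^{d-1}$ delete the last coordinate. Let $\cC$ be the
set of $\mu\in M_F(\R^d)$ satisfying both of the following conditions:
\begin{itemize}
\item if $d$ is good, then $\mu$ is cuttable;
\item if $d\geq2$ and $d-1$ is good, then the image $\pi\mu$ is cuttable in
$\R^{d-1}$.
\end{itemize}
By Theorem \ref{t1.5}, applied to $X$ and to $\pi X$, this set satisfies
\eqref{e3.3}. We keep $\theta\in(0,1)$ fixed and use this $\cC$ in \eqref{e3.4}.

A \emph{move} is a pair $(D,\cA)$, where $D\in\cD$ and $\cA\subseteq\cD$ has one
of the following forms.
\begin{enumerate}
\item[(M1)] $\cA=\{D'\}$ for some $D'\supseteq D$.
\item[(M2)] If $\alpha\leq d$: the family of $D'\subseteq D$ with
$Q\not\subseteq\overline{D'}$, where $Q$ is a given open dyadic cube.
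\item[(M3)] If $d$ is good: the family of $D'\subseteq D$ such that all
components of $\overline{D'}$ have diameter at most $\delta$, where $\delta>0$
is a given rational.
\item[(M4)] If $d\geq2$ and $d-1$ is good: the family of $D'\subseteq D$ such
that all components of $\pi(\overline{D'})$ have diameter at most $\delta$,
where $\delta>0$ is a given rational.
\end{enumerate}
There are countably many moves. We call a continuous path in
$M_F(\R^d)\times[0,\infty)$ \emph{flexible} if the following holds for every
move $(D,\cA)$ and every open interval $I\subseteq(0,\infty)$: if the path
visits $\Gamma_D$ during $I$, then it visits $\Gamma_\cA$ during $I$.

\begin{proposition}\label{p5.1}
For every initial measure, $(X,\xi)$ is almost surely flexible.
\end{proposition}

\begin{proof}
Let $(D,\cA)$ be a move and let $(\mu,0)\in\Gamma_D$. We first check
\eqref{e3.6}. By Lemma \ref{l2.1}(b),
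\[
 \limsup_{h\downarrow0}h^{-1}\Pi_\mu(\tau_D\leq h)<\beta.
\]
This settles (M1), since $\tau_{D'}\geq\tau_D$. For the other moves we take
$D'=D\setminus G$, so that
\[
 \Pi_\mu(\tau_{D'}\leq h)\leq\Pi_\mu(\tau_D\leq h)+\Pi_\mu(T_G\leq h).
\]
It suffices to choose $G=G(h)$ so that the last term is $o(h)$. The left side
is then smaller than $\mu(1)$ for small $h$, so $D'$ is nonempty.

For (M2), let $G$ be a sufficiently small neighborhood of a point of $Q$ which
is not an atom of $\mu$, and use \eqref{e4.9}. For (M3) and (M4), choose an
integer $R$ with $D\subseteq[-R,R]^d$. For (M3), let $G$ be an
$(R,\delta)$-wall given by the cuttability of $\mu$. For (M4), let
$G=G'\times[-R,R]$, where $G'$ is an $(R,\delta)$-wall in $\R^{d-1}$ given by
the cuttability of $\pi\mu$. In each case $D'\in\cA$, because $\overline{D'}$
misses $\Int G$.

Now fix an interval $I$ with rational endpoints and $\eps>0$. Let $\Lambda$ be
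the event that $\Gamma_D$ is visited during $I$. The optional section theorem
\cite[IV.84]{DM78} gives a stopping time $\sigma$ such that $\sigma\in I$ and
$(X_\sigma,\xi_\sigma)\in\Gamma_D$ on $\{\sigma<\infty\}$, and such that
$\Lambda\cap\{\sigma=\infty\}$ has probability at most $\eps$. By the strong
Markov property and Corollary \ref{c3.5}, almost surely on $\{\sigma<\infty\}$
the set $\Gamma_\cA$ is visited during $I$. Let $\eps\downarrow0$, and take the
intersection over all moves and all such intervals $I$.
\end{proof}

\subsection{Cells}

A \emph{cell} is an open subset of $\R^d$ homeomorphic to $\R^d$. A
homeomorphism of $\R^d$ is \emph{supported in} an open set $U$ if it is the
identity outside a compact subset of $U$. It then maps $U$ onto itself. We use
two elementary facts.
\begin{enumerate}
\item[(H1)] Let $U$ be open and connected, $L\subseteq U$ infinite, and
$p_1,\dots,p_k\in U$. Then $\{p_1,\dots,p_k\}\subseteq\psi(L)$ for some
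homeomorphism $\psi$ supported in $U$. For $d\geq2$, move $k$ points of $L$ one
at a time along arcs. For $d=1$, use an increasing piecewise linear map.
\item[(H2)] Let $U$ be a cell, $L\subseteq U$ compact, and $U'\subseteq U$
nonempty and open. Then $L\subseteq\psi(U')$ for some homeomorphism $\psi$
supported in $U$. To see this, identify $U$ with $\R^d$ and stretch radially
from a point of $U'$.
\end{enumerate}
The next lemma uses a squeezing argument of a kind familiar from the study of
tame Cantor sets; compare \cite{Kle55,Bin61}.

\begin{lemma}\label{l5.2}
Suppose that $\alpha\leq1$ or $d>2\alpha+1$. Let a flexible path visit
$\Gamma_D$ during an open interval $I$, and let $\eps>0$. Then it visits
$\Gamma_{D'}$ during $I$ for some $D'\subseteq D$ whose closure is covered by
finitely many pairwise disjoint cells of diameter at most $\eps$.
\end{lemma}

\begin{proof}
Apply (M3) with a rational $\delta\leq\eps/9$ to obtain $D_1$. If $d=1$, take
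$D'=D_1$ and slightly enlarge the components of $\overline{D_1}$.

Let $d\geq2$. Choose a rational $\rho\leq\delta$ such that distinct components
of $\overline{D_1}$ are more than $3\rho$ apart. Apply (M4) with $\rho$ to obtain
$D'\subseteq D_1$, and put $L=\overline{D'}$. Give the finitely many components
$N$ of $\pi(L)$ pairwise disjoint open neighborhoods $N'$ of diameter at most
$2\rho$.

Fix $N$, and consider the set of last coordinates of the points of
$L\cap(N\times\R)$. Its open $\rho$-neighborhood is a finite union of disjoint
open intervals $J$. Two points of $L\cap(N\times\R)$ whose last coordinates
differ by at most $2\rho$ are within $3\rho$ of each other. They therefore lie
in the same component of $\overline{D_1}$. It follows that
$L\cap(N\times J)$ lies in a single component, and hence
$|J|\leq\delta+2\rho\leq3\delta$.

We have obtained finitely many disjoint open boxes $N_j'\times J_j$ covering
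$L$. The part of $L$ in each box is compact. Choose distinct points
$z_j\in J_j$, and choose $\eta\leq\delta/2$ so small that the intervals
$J_j'=(z_j-\eta,z_j+\eta)$ are disjoint and $J_j'\subseteq J_j$. On
$N_j'\times J_j$ define
\[
 \psi(x,z)=\bigl(x,\ (1-\chi_j(x))z+\chi_j(x)\sigma_j(z)\bigr).
\]
Here $\chi_j\in C_c(N_j';[0,1])$ equals one on $N_j$. The map $\sigma_j$ is an
increasing homeomorphism supported in $J_j$ which sends the last coordinates
of $L\cap(N_j'\times J_j)$ into $J_j'$. Extended by the identity, $\psi$ is a
homeomorphism of $\R^d$ which moves each point by at most $3\delta$. The sets
\[
 \psi^{-1}\bigl(\operatorname{conv}(N_j')\times J_j'\bigr)
\]
are disjoint cells covering $L$. Their diameters are at most
$2\rho+2\eta+6\delta\leq\eps$.
\end{proof}

\subsection{Iteration}

The following statement is deterministic.

\begin{proposition}\label{p5.3}
Let $(X,\xi)$ be a flexible path which visits $\Gamma_{D_0}$ during an open
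interval $I$. For each property below there is $t\in I$ such that $\xi_t=0$ and
$S(X_t)$ has that property.
\begin{enumerate}[(i)]
\item It equals $\overline O$, where $O$ is any given open set containing
$\overline{D_0}$.
\item It is nonempty, compact and nowhere dense, provided $\alpha\leq d$.
\item It is nonempty, compact and totally disconnected, provided $d$ is good.
\item It satisfies $S(X_t)\cong K$, where $K$ is any given nonempty perfect set,
provided $\alpha\leq1$ or $d>2\alpha+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
All four parts use the same scheme. Put $I_0=I$. Suppose that $\Gamma_{D_{n-1}}$
is visited during $I_{n-1}$. By finitely many moves we obtain $D_n\in\cD$ and
$t_n\in I_{n-1}$ with $(X_{t_n},\xi_{t_n})\in\Gamma_{D_n}$. We then \emph{mark}
finitely many open sets which meet $D_n$. Each is charged by $X_{t_n}$, and
hence by $X_s$ for all $s$ near $t_n$. Choose an open interval $I_n\ni t_n$ of
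length at most $2^{-n}$, with $\overline{I_n}\subseteq I_{n-1}$, throughout which
these sets are charged.

The times $t_n$ converge to a point $t\in\bigcap_nI_n$, and $\xi_t=0$ by
continuity. The measure $X_t$ charges every marked set. Also, since
$X_{t_n}\to X_t$ weakly, a closed set which contains $\overline{D_n}$ for all
large $n$ contains $S(X_t)$.

(i) Let $U_1,U_2,\dots$ enumerate the balls with rational center and radius
whose closures lie in $O$. Use (M1) with a set $D_n$ such that
$\overline{D_{n-1}}\cup\overline{U_n}\subseteq D_n$ and
$\overline{D_n}\subseteq O$, and mark $U_n$. Then $S(X_t)=\overline O$.

(ii) and (iii) Use (M2) with each open dyadic cube in turn, or (M3) with
$\delta=1/n$, and mark $\R^d$. The sets $D_n$ decrease, so
$\emptyset\neq S(X_t)\subseteq\bigcap_n\overline{D_n}$. This intersection is
nowhere dense in the first case and totally disconnected in the second.

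(iv) Along with $D_n$ we construct homeomorphisms $\varphi_n$ of $\R^d$ and finite
families $\cB_n$ of disjoint open balls centered in $K$. They will have the
following properties.
\begin{enumerate}
\item[(P1)] For $n\geq0$, we have
$\overline{D_n}\subseteq O_n:=\bigcup_{B\in\cB_n}\varphi_n(B)$, and $D_n$ meets
$\varphi_n(B)$ for each $B\in\cB_n$.
\item[(P2)] For $n\geq1$ and $B\in\cB_n$, both $B$ and $\varphi_n(B)$ have
diameter at most $2^{-n}$. Every point of $K\cap B(0,n)$ is within $2^{-n}$ of
the center of a ball in $\cB_n$.
\item[(P3)] For $n\geq0$, we have $\varphi_{n+1}(B)=\varphi_n(B)$ for
$B\in\cB_n$, and $\varphi_{n+1}=\varphi_n$ outside these balls.
\end{enumerate}
At stage $n\geq1$ we mark the sets $\varphi_n(B)$, $B\in\cB_n$. To start, let
$\varphi_0$ be the identity, and let $\cB_0$ consist of one large ball centered
in $K$.

Suppose that stage $n$ is complete. Apply Lemma \ref{l5.2} to $D_n$ and $I_n$
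with
\[
 \eps<\min\bigl(2^{-n-1},\dist(\overline{D_n},O_n^c)\bigr).
\]
We obtain $D'\subseteq D_n$ and disjoint cells $U_1,\dots,U_k$ covering
$\overline{D'}$. Discard those which miss $\overline{D'}$. Each remaining $U_j$
is connected and lies in $O_n$, so it lies in a single set $\varphi_n(B)$. Pick
$p_j\in U_j$.

Since $K$ is perfect, each $\varphi_n(B)$ contains infinitely many points of
$\varphi_n(K)$. Applying (H1) in each $\varphi_n(B)$, we find a homeomorphism
$\psi_1$ and points $x_j\in K$ with $\psi_1\varphi_n(x_j)=p_j$. Choose balls
$B_j$ centered at $x_j$, of diameter at most $2^{-n-1}$, such that
$\psi_1\varphi_n(B_j)\subseteq U_j$. These balls are disjoint. Applying (H2) in
each $U_j$, we find a homeomorphism $\psi_2$ such that
$\varphi_{n+1}=\psi_2\psi_1\varphi_n$ satisfies
\[
 \overline{D'}\cap U_j\subseteq\varphi_{n+1}(B_j)\subseteq U_j.
\]
Property (P3) holds because $\psi_1$ and $\psi_2$ preserve each $\varphi_n(B)$
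and are the identity outside $O_n$.

Next choose a finite $2^{-n-1}$-net of
$(K\cap B(0,n+1))\setminus\bigcup_j\overline{B_j}$. Let $\cB_{n+1}$ consist of
the balls $B_j$ together with sufficiently small balls around the points of
this net. Then (P2) holds. Finally, choose $D_{n+1}\in\cD$ which contains
$\overline{D'}$, meets every $\varphi_{n+1}(B)$ with $B\in\cB_{n+1}$, and has
closure in $O_{n+1}$. By (M1), the set $\Gamma_{D_{n+1}}$ is visited during
$I_n$. This completes stage $n+1$.

By (P2) and (P3), for $n\geq1$,
\[
 \sup|\varphi_{n+1}-\varphi_n|\leq2^{-n},\qquad
 \sup|\varphi_{n+1}^{-1}-\varphi_n^{-1}|\leq2^{-n}.
\]
So $\varphi_n$ and $\varphi_n^{-1}$ converge uniformly to mutually inverse
continuous maps, and $\varphi=\lim\varphi_n$ is a homeomorphism of $\R^d$. By
(P1) and (P2), the set $\overline{D_n}$ lies within distance $3\cdot2^{-n}$ of
the closed set $\varphi(K)$. Hence $S(X_t)\subseteq\varphi(K)$.

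Conversely, let $x\in K$. For large $n$, some ball $B\in\cB_n$ has its center
$y_n$ within $2^{-n}$ of $x$. The marked set $\varphi_n(B)$ meets $S(X_t)$, has
diameter at most $2^{-n}$, and contains $\varphi_n(y_n)$. Since
$\varphi_n(y_n)\to\varphi(x)$, we get $\varphi(x)\in S(X_t)$. Thus
$S(X_t)=\varphi(K)$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1.1}, \ref{t1.2} and \ref{t1.3}}

For the necessity of perfectness we use the absence of atoms. This is known
from \cite{Per88,KS88}, and a short proof is included in Appendix \ref{a1}.

\begin{lemma}\label{l5.4}
Almost surely, $X_t$ has no atoms for any $t>0$. In particular, $S(X_t)$ is
perfect for all $t>0$.
\end{lemma}

Let $\Omega_\theta$ be the set of continuous measure-valued paths $\omega$ such
that $(\omega,\xi)$ is flexible for $\Q$-a.e.\ $\xi$. By Proposition \ref{p5.1}
and Fubini's theorem, $\P_\mu(\Omega_\theta)=1$ for every $\mu$. We say that
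$\omega$ \emph{enters $D$ during $I$} if
\[
 \Q\bigl((\omega,\xi)\text{ visits }\Gamma_D\text{ during }I\bigr)>0.
\]

\begin{corollary}\label{c5.5}
Let $\omega\in\Omega_\theta$ enter $D_0$ during an open interval $I$. Then, for
every property listed in Proposition \ref{p5.3}, the set of $t\in I$ at which
$S(\omega_t)$ has that property has dimension at least $\theta$.
\end{corollary}

\begin{proof}
Once $\omega$ and the property are fixed, this set of times is deterministic.
By Proposition \ref{p5.3}, it contains a zero of $\xi$ on an event of positive
$\Q$-probability. Apply Lemma \ref{l3.3}.
\end{proof}

No null set of paths $\omega$ is discarded in this corollary. It therefore
applies to all $K$ and $O$ at once.

\begin{proof}[Proofs of Theorems \ref{t1.1}, \ref{t1.2} and \ref{t1.3}(b)]
Let $\mu\neq0$. For each $h>0$, we have $\Pi_\mu(\tau_D\leq h)\to0$ as the cube
$D$ increases to $\R^d$. So \eqref{e3.6} holds with $\cA=\cD$. Since $\cD$ is
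countable, Corollary \ref{c3.5} and Fubini's theorem show that, $\P_\mu$-almost
surely, for every $\eps>0$ the path $X$ enters some $D_0\in\cD$ during
$(0,\eps)$.

Apply the Markov property at rational times. Almost surely, for all rational
$q\in[0,\zeta)$ and all rational $\theta\in(0,1)$, the shifted path
$X_{q+\cdot}$ belongs to $\Omega_\theta$ and has the property just stated. Given
$0\leq s<t\leq\zeta$, choose a rational $q\in(s,t)$ and apply Corollary
\ref{c5.5} to this path with $I=(0,t-q)$.

Property (i) gives Theorem \ref{t1.3}(b), with any $R$ such that
$\overline{D_0}\subseteq B(0,R)$. Letting $\theta\uparrow1$, properties (ii) and
(iii), together with Lemma \ref{l5.4}, give Theorem \ref{t1.2}. In the same way,
property (iv) and Lemma \ref{l5.4} give Theorem \ref{t1.1} when $\alpha\leq1$ or
$d>2\alpha+1$.

It remains to treat Theorem \ref{t1.1} for $d=1$ and $\alpha>1$. By Konno and
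Shiga \cite{KS88}, almost surely $X_t(\dd x)=X(t,x)\dd x$ for all $t>0$, with a
density which is continuous on $(0,\infty)\times\R$. So $S(X_t)$ is the closure
of the open set $\{x:X(t,x)>0\}$, which proves (a). Every nonempty open subset
of $\R$ has an affine image containing $\overline{D_0}$, so (b) follows from
property (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}(a)]
Fix $\theta\in(0,1)$ and $r=2^{-k}$. For $z\in r\mathbb Z^d$, put
\[
 Q(z)=z+(-r,r)^d,\qquad D(z)=z+(-2r,2r)^d\in\cD.
\]
Let $\lambda'=\beta/2$ and $\lambda=\beta/4$. Suppose that $\mu$ has mass $m>0$
and that
\begin{equation}\label{e5.1}
 \mu(Q(z)^c)\leq\lambda m/40.
\end{equation}
With $h=m/20$, the exit estimate in \eqref{e2.1} gives
\[
 \Pi_\mu(\tau_{D(z)}\leq h)\leq\frac{\lambda h}2+Cmhr^{-\alpha}\leq\lambda h,
\]
provided $m\leq m_0(r,\theta)$. By Proposition \ref{p3.4}, there is
$p=p(\theta)>0$ such that, for all these $\mu$,
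\begin{equation}\label{e5.2}
 \P_\mu\bigl(X\text{ enters }D(z)\text{ during }(0,\infty)\bigr)\geq p.
\end{equation}

As in \cite{HM26}, we stop the process at prescribed values of the total mass.
For $n>1/X_0(1)$, let $\sigma_n=\inf\{t:X_t(1)=1/n\}$, so that
$\sigma_n\uparrow\zeta$. Let $z_n$ be the first point, in a fixed enumeration of
$r\mathbb Z^d$, for which $X_{\sigma_n}$ satisfies \eqref{e5.1}. The open cubes
$Q(z)$ cover $\R^d$. By \eqref{e1.3}, almost surely $z_n$ exists for all large
$n$ and $\dist(F,Q(z_n))\to0$. In particular,
\begin{equation}\label{e5.3}
 \overline{D(z_n)}\subseteq F+(-4r,4r)^d\qquad\text{for all large }n.
\end{equation}

Let $\Lambda_n$ be the event that $z_n$ exists and $X_{\sigma_n+\cdot}$ enters
$D(z_n)$ during $(0,\infty)$. Let $(\cF_t)$ be the augmented filtration of $X$.
By \eqref{e5.2} and the strong Markov property, for each $N$,
\[
 \liminf_{n\to\infty}
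 \P_{X_0}\Bigl(\bigcup_{j\geq N}\Lambda_j\Bigm|\cF_{\sigma_n}\Bigr)\geq p
 \qquad\text{a.s.}
\]
Since $X_t=\lim_nX_{t\wedge\sigma_n}$, the whole path is measurable with respect
to $\bigvee_n\cF_{\sigma_n}$. L\'evy's zero-one law now shows that
$\bigcup_{j\geq N}\Lambda_j$ has probability one. Hence infinitely many
$\Lambda_n$ occur, almost surely. Also, almost surely, all the paths
$X_{\sigma_n+\cdot}$ belong to $\Omega_\theta$.

These conclusions hold simultaneously for all $k$ and all rational $\theta$.
Let $O\ni F$ be open and let $s<\zeta$. Choose $r$ with
$F+(-4r,4r)^d\subseteq O$. Then choose $n$ such that $\sigma_n>s$, the event
$\Lambda_n$ occurs, and the inclusion \eqref{e5.3} holds. By Corollary
\ref{c5.5}, the times after $\sigma_n$ at which the support equals $\overline O$
have dimension at least $\theta$. All of them precede $\zeta$. Let
$\theta\uparrow1$.
\end{proof}

\appendix
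\section{Auxiliary lemmas}\label{a1}

\subsection{Lemma \ref{l2.1}}

\begin{proof}[Proof of Lemma \ref{l2.1}]
(a) Let $x\in D$ and $\rho=\dist(x,D^c)$, and let $\sigma$ be the exit time from
$B(x,\rho/2)$. By scaling, $\sigma$ has mean $c\rho^\alpha$ under $\Pi_x$. By the
compensation formula, $\Pi_x(Y_\sigma\in D^c)$ is the mean of
$\int_0^\sigma\kappa_D(Y_s)\dd s$. By \eqref{e2.2}, this is bounded below by a
positive constant independent of $x$. The strong Markov property shows that
$\tau_D$ is reached after finitely many such steps. Before $\tau_D$ the path
therefore stays in finitely many balls whose closures lie in $D$.

In particular, $\tau_D$ is the only time $s\leq\tau_D$ with $Y_{s-}\in D$ and
$Y_s\in D^c$. A second application of the compensation formula gives
$\Pi_x(\tau_D\leq t)=\int_0^tP_s^D\kappa_D(x)\dd s$.

(b) We may assume $\mu(\kappa_D)<\infty$, so that $\mu$ is carried by $D$. Fix
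$x\in D$. Let $f\in C_b^\infty(\R^d)$ satisfy $\1_{D^c}\leq f\leq1$ and vanish
near $x$. The probability $\Pi_x(\tau_D\leq h)$ is at most the mean of
$f(Y_{h\wedge\tau_D})$. So Dynkin's formula gives
\[
 \limsup_{h\downarrow0}h^{-1}\Pi_x(\tau_D\leq h)\leq\Delta_\alpha f(x)
 =\int f(y)\nu(y-x)\dd y.
\]
As $f$ decreases to $\1_{D^c}$, the right side tends to $\kappa_D(x)$. By
\eqref{e2.1} and \eqref{e2.2}, we have
$h^{-1}\Pi_x(\tau_D\leq h)\leq C_D\kappa_D(x)$ for all $x\in D$ and $h>0$. The
claim follows from the reverse Fatou lemma.
\end{proof}

\subsection{Lemma \ref{l5.4}}

\begin{proof}[Proof of Lemma \ref{l5.4}]
We use the following bound from \cite[Lemma III.3.6]{Per02}. If $f\geq0$ is
bounded and $\int_0^t\|P_sf\|_\infty\dd s\leq1$, then
\begin{equation}\label{eA.1}
 \E_{X_0}[e^{X_t(f)}]\leq e^{2X_0(P_tf)}.
\end{equation}
Fix $0<\eps<1<N$. Constants may depend on $\eps$, $N$ and $X_0(1)$. Let $\Lambda$
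be the event that $\sup_tX_t(1)\leq N$ and that, for some $t\in[2\eps,N]$, the
measure $X_t$ has an atom of mass at least $\eps$ in $B(0,N)$. It suffices to
show that $\Lambda$ is null.

For small $r$, cover $B(0,N)$ by $Cr^{-d}$ balls $B(z,r)$. Choose smooth
functions $f_z$ with $\1_{B(z,r)}\leq f_z\leq\1_{B(z,2r)}$ and
$\|\Delta_\alpha f_z\|_\infty\leq Cr^{-\alpha}$. With $\gamma=(\alpha\wedge d)/2$,
\[
 \int_0^N\|P_sf_z\|_\infty\dd s
 \leq C\int_0^N(r^ds^{-d/\alpha})^{\gamma/d}\dd s\leq Cr^\gamma.
\]
Also $X_0(P_tf_z)\leq Cr^d$ for $t\geq\eps$. Applying \eqref{eA.1} to
$cr^{-\gamma}f_z$ gives
\[
 \P_{X_0}\bigl(X_t(f_z)\geq\eps/2\bigr)\leq Ce^{-cr^{-\gamma}},
 \qquad\eps\leq t\leq N.
\]

Cover $[2\eps,N]$ by $Cr^{-2\alpha}$ intervals of length $r^{2\alpha}$ with left
endpoints in $[\eps,N]$. Suppose that the total mass stays at most $N$. Over one
such interval the drift of $X(f_z)$ is then at most $Cr^\alpha<\eps/4$, and the
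quadratic variation is at most $Nr^{2\alpha}$. On $\Lambda$, therefore, for some
$z$ and some interval, either $X(f_z)\geq\eps/2$ at the left endpoint, or
$M(f_z)$ rises by $\eps/4$ while its quadratic variation grows by at most
$Nr^{2\alpha}$. By the exponential martingale inequality,
\[
 \P_{X_0}(\Lambda)\leq Cr^{-d-2\alpha}
 \bigl(e^{-cr^{-\gamma}}+e^{-cr^{-2\alpha}}\bigr).
\]
Let $r\downarrow0$. Finally, an isolated point of the support of a measure is an
atom.
\end{proof}

\begin{thebibliography}{CVW16}

\bibitem[Ber96]{Ber96} J. Bertoin. \emph{L\'evy Processes}. Cambridge University
Press, 1996.

\bibitem[Bin61]{Bin61} R. H. Bing. Tame Cantor sets in $E^3$. \emph{Pacific J.
Math.} 11 (1961), 435--446.

\bibitem[BV14]{BV14} M. Bonforte and J. L. V\'azquez. Quantitative local and
global a priori estimates for fractional nonlinear diffusion equations.
\emph{Adv. Math.} 250 (2014), 242--284.

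\bibitem[CVW16]{CVW16} H. Chen, L. V\'eron and Y. Wang. Fractional heat equations
with subcritical absorption having a measure as initial data. \emph{Nonlinear
Anal.} 137 (2016), 306--337.

\bibitem[DM78]{DM78} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and
Potential}. North-Holland, 1978.

\bibitem[EP91]{EP91} S. N. Evans and E. Perkins. Absolute continuity results for
superprocesses with some applications. \emph{Trans. Amer. Math. Soc.} 325
(1991), 661--681.

\bibitem[HM25]{HM25} J. Hong and L. Mytnik. Exceptional times for the
instantaneous propagation of superprocess. 2025; preprint version
arXiv:2311.13757.

\bibitem[HM26]{HM26} J. Hong and L. Mytnik. Exceptional times of compact support
for $\alpha$-stable superprocesses. arXiv:2610.34757, 2026.

\bibitem[Hug20]{Hug20} T. Hughes. The density of the $(\alpha,\beta)$-superprocess
and singular solutions to a fractional non-linear PDE. arXiv:2002.09742, 2020.

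\bibitem[Kah85]{Kah85} J.-P. Kahane. \emph{Some Random Series of Functions},
second edition. Cambridge University Press, 1985.

\bibitem[Kle55]{Kle55} V. L. Klee. Some topological properties of convex sets.
\emph{Trans. Amer. Math. Soc.} 78 (1955), 30--45.

\bibitem[KS88]{KS88} N. Konno and T. Shiga. Stochastic partial differential
equations for some measure-valued diffusions. \emph{Probab. Theory Related
Fields} 79 (1988), 201--225.

\bibitem[Li11]{Li11} Z. Li. \emph{Measure-Valued Branching Markov Processes}.
Springer, 2011.

\bibitem[LZ08]{LZ08} Z. Li and X. Zhou. Distribution and propagation properties
of superprocesses with general branching mechanisms. \emph{Commun. Stoch. Anal.}
2 (2008), 469--477.

\bibitem[Per88]{Per88} E. Perkins. A space-time property of a class of
measure-valued branching diffusions. \emph{Trans. Amer. Math. Soc.} 305 (1988),
743--795.

\bibitem[Per90]{Per90} E. Perkins. Polar sets and multiple points for
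super-Brownian motion. \emph{Ann. Probab.} 18 (1990), 453--491.

\bibitem[Per02]{Per02} E. Perkins. Dawson--Watanabe superprocesses and
measure-valued diffusions. In \emph{Lectures on Probability Theory and
Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781. Springer, 2002.

\bibitem[RY99]{RY99} D. Revuz and M. Yor. \emph{Continuous Martingales and
Brownian Motion}, third edition. Springer, 1999.

\bibitem[Tay66]{Tay66} S. J. Taylor. Multiple points for the sample paths of the
symmetric stable process. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 247--264.

\bibitem[Tri91]{Tri91} R. Tribe. The connected components of the closed support
of super Brownian motion. \emph{Probab. Theory Related Fields} 89 (1991), 75--87.

\bibitem[Tri92]{Tri92} R. Tribe. The behavior of superprocesses near extinction.
\emph{Ann. Probab.} 20 (1992), 286--311.

\end{thebibliography}

\end{document}
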